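\documentclass{article}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\def\P{{\mathcal P}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\f{\varphi}
\def\k{\kappa}
\def\kb{\bar\kappa}
\def\t{\theta}
\def\Ah{\widehat A}

\title{Edge Unfolding Prismatoids\\ via Petals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every prismatoid, nested or not, has an edge unfolding to a
simple polygon, which settles a long-studied case of D\"urer's problem.
One of the two parallel faces is chosen as the base; one lateral edge is cut at
each of its vertices, and all but one edge of the other face is cut.
The cuts do not depend on the height of the prismatoid, and can be found in
linear time.
\end{abstract}

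\section{Introduction}

A \emph{prismatoid} is the convex hull of two convex polygons, a top $A$ and a
base $B$, lying in parallel planes.
Two ways to unfold it along edges have been studied: the band unfolding and the
petal unfolding.
Either can overlap.
Whether every prismatoid has a \emph{net}, an edge unfolding to a simple planar
polygon, is a well-known special case of D\"urer's problem
\cite{She75}, \cite[Ch.~22]{DO07}, and is listed as open in~\cite{OR26}.
Here we prove that it does.

The \emph{band unfolding} keeps the lateral faces in one strip and attaches $A$
and $B$ on its two sides.
The strip itself can be unfolded when the prismatoid is \emph{nested}, that is,
when $A$ projects into the interior of $B$~\cite{ADL08}.
However, there is a prismatoid all of whose band unfoldings overlap~\cite{OR07}.

The \emph{petal unfolding} spreads the lateral faces around $B$.
It succeeds for prismoids, whose lateral faces are all trapezoids
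\cite[Ch.~22]{DO07}, and an analog succeeds for smooth
prismatoids~\cite{BCO04}.
O'Rourke proved that every prismatoid with its top removed has a non-overlapping
petal unfolding, and asked whether the top can be put back~\cite{OR12}.
Nets are also known for prismatoids that are sufficiently tall, and for certain
ones with a rectangular base~\cite{BDM21}.
The strongest result to date is that of Radons, who combined the two methods to
give a net for every nested prismatoid~\cite{Rad24}.

Our construction resembles the star unfolding of Itoh, O'Rourke and
V\^{i}lcu~\cite{IOV10}.
They split a convex surface along a closed curve $Q$ and cut from each vertex to
$Q$.
They prove that each half unfolds by filling the slits with flat material, and
then they join the halves across a segment of $Q$ that supports both.
We borrow the filling argument for Lemma~\ref{lem:tile}.
Here $Q=\partial A$, so that one half is just $A$.
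Our cuts must be edges, and these need not meet $Q$ at right angles.
Two differences result.
The slits are filled with unbounded sectors instead of isosceles triangles.
And the line of the joining segment need not separate the halves, so we separate
the faces from $A$ one at a time, by different supporting lines of $A$.

Two further ideas are borrowed.
The rays that bound our sectors extend O'Rourke's altitude
partition~\cite{OR12}, and Section~\ref{sec:flatten} is a variant of his theorem
for the particular cuts we need.
Attaching the top where the petals reach farthest beyond it is the idea used in
the smooth case~\cite{BCO04}.
What is new is the rule that selects the base, the joining segment and the cuts,
together with the proof that the top then fits.

\paragraph{Faces \& Normals.}
Let $\P$ be the surface of the prismatoid, with $B$ in the horizontal plane and
$A$ at height $h>0$.
Both polygons have nonempty interior, and we identify $A$ with its projection to
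the plane of $B$.
In that plane put
\[
n(\f)=(\sin\f,\cos\f),\qquad t(\f)=(\cos\f,-\sin\f),
\]
so that angles increase clockwise from the upward direction and
$n(\f)\cdot t(\f')=\sin(\f-\f')$.
An edge of $A$ or $B$ with outer normal $n(\f)$ has direction $t(\f)$ when
traversed clockwise.
It lies on one lateral face, whose \emph{normal} we say is $\f$.

A lateral face is a \emph{$B$-triangle} if it has an edge on $B$ only, an
\emph{$A$-triangle} if it has an edge on $A$ only, and a \emph{trapezoid}
otherwise.
The $B$-triangles and the trapezoids are the \emph{$B$-faces}, and we name them
by their normals.
The $A$-triangles at a vertex $b$ of $B$ form its \emph{fan}, which may be empty.
The \emph{interval} of a lateral edge $ba$ is the closed interval between the
normals of its two faces.
It has length less than $\pi$, and for $\f$ in it the vertices $b$ and $a$ are
extreme in direction $n(\f)$.

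\paragraph{Offsets.}
Let $\sigma_A,\sigma_B$ be the support functions of $A$ and $B$, and define
\[
d(\f)=\sigma_B(\f)-\sigma_A(\f),\qquad
\lambda=\sqrt{h^2+d^2},\qquad \mu=\lambda+d,\qquad c=d/\lambda .
\]
Thus $\lambda$ is the slant height, $\mu>\max(0,d)$, and $|c|<1$.
Both $\mu$ and $c$ are increasing functions of $d$, and $c$ is an odd one.
Exchanging the roles of $A$ and $B$ changes the sign of $d$.

\paragraph{Some Notation.}
A \emph{junction} is a pair $(\b,\a)$, where either $\b$ and $\a$ are the normals
of a $B$-triangle and an adjacent $A$-triangle, or $\b=\a$ is the normal of a
trapezoid.
Every prismatoid has a junction.
A $B$-face is \emph{terminal} if it occurs in a junction.
In particular, a $B$-face adjacent to an $A$-triangle is terminal.
The edges of $A$ with normals in $(0,2\pi)$ have normals $\a_1<\a_2<\cdots$ and
lengths $l_1,l_2,\ldots$.
The words ``above'' and ``below'' refer to the direction $n(0)$ in the plane.
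By the \emph{mirror image} of a statement we mean the one obtained from
$\f\mapsto-\f$, with the edges of $A$ renumbered accordingly.

\section{Examples and Algorithm}
\label{sec:algorithm}

Consider first a prismatoid that is not nested.
Let $B=[-3,3]^2$, let $A$ have vertices $(0,\pm4)$ and $(\pm4,0)$, and let
$h=4/3$.
Four $B$-triangles, with $d=-1$, alternate with four $A$-triangles, with
$d=\sqrt2$.
Swinging the $B$-triangles outward about their bases puts their tips at
$(0,\pm14/3)$ and $(\pm14/3,0)$.
Attach the two upper $A$-triangles to the upper $B$-triangle, and the two lower
ones to the left and right $B$-triangles.
From the tip $z=(0,14/3)$, two top edges then rise at about $5.4^\circ$, one to
the right and one to the left.
Attach $A$ to the right one, and call that edge $s$.
The line through $s$ cuts the upper left $A$-triangle, so it does not separate
the halves.
There is nevertheless no overlap, because the other edge of $A$ at $z$ rises to
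the left at about $84.6^\circ$.

\paragraph{Algorithm.}
The general construction has three steps.
\begin{enumerate}
\item \emph{Select the base and a junction.}
Among all the numbers $d(\b)$ and $-d(\a)$, where $(\b,\a)$ is a junction, find
the largest.
Exchanging $A$ and $B$ if necessary, assume it has the form $d(\b)$.
Rotate, and reflect if necessary, so that its junction is $(0,\a^*)$ with
$0\le\a^*<\pi$.
Then
\begin{equation}\label{eq:max}
d(\b)\le d(0)\ \text{ for every terminal $B$-face $\b$},\qquad
d(0)+d(\a^*)\ge0 .
\end{equation}

\item \emph{Cut one lateral edge at each vertex $b$ of $B$.}
Let $\b<\b'$ in $[0,2\pi]$ be the two $B$-faces at $b$.
Let $\g$ be the point closest to $\pi$ of the interval
\[
[\b,\b']\cap[\b'-\tfrac\pi2,\ \b+\tfrac\pi2],
\]
which is nonempty because $\b'-\b<\pi$.
There is one exception: if $\b=0$ and $\a^*>\pi/2$, take $\g=\a^*$.
The triangles of the fan with normal at most $\g$ form the \emph{forward wing}
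of the face $\b$, and the others form the \emph{backward wing} of the face $\b'$.
Cut the lateral edge that separates the face $\b$ and its forward wing from the
face $\b'$ and its backward wing.

\item \emph{Cut along $Q=\partial A$, except for the edge $s$ with normal
$\a^*$.}
\end{enumerate}

The cuts form a spanning tree of the vertices.
We keep $B$ fixed and swing each $B$-face outward about its base, carrying its
wings along.
If $\a^*=0$, then $s$ is the top edge of the trapezoid $0$.
Otherwise $s$ is the top edge of the first triangle $T$ in the forward wing of
the face $0$.
When $\a^*>\pi/2$ that wing consists of $T$ alone, and we call it the
\emph{exceptional wing}.

As a second example, on a cube all lateral faces are trapezoids and all wings are
empty, and the algorithm produces the Latin cross.

The rule for $\g$ sorts the wings into two kinds.

\begin{lemma}\label{lem:kinds}
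For every wing but the exceptional one, $\g$ is within $\pi/2$ of the normal of
the $B$-face that carries it.
Every nonempty wing is of one of these kinds:
\begin{itemize}
\item a \emph{front wing}: the forward wing of a face $\b\in[0,\pi/2)$, or the
mirror image of this;
\item a \emph{back wing}: its normals, and that of its $B$-face, all lie in
$[\pi/2,3\pi/2]$.
\end{itemize}
\end{lemma}
\begin{proof}
In the exceptional case the backward wing has its normals in
$(\a^*,\b']\subset(\pi/2,\pi)$, so both claims hold for it.
In all other cases the first claim is part of the definition of $\g$.
If $\g=\pi$, both wings are therefore back wings.
If $\g<\pi$, then $\g=\min(\b',\b+\pi/2)$.
The forward wing is a front wing if $\b<\pi/2$, and a back wing otherwise.
The backward wing can be nonempty only if $\g=\b+\pi/2$.
Then $\g\ge\pi/2$ and $\b'<\b+\pi<3\pi/2$, so it is a back wing.
The case $\g>\pi$ is the mirror image.
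\end{proof}

We first flatten the half $\P\setminus A$, and then join $A$ to it.
The exceptional wing is postponed to Section~\ref{sec:exceptional}.

\section{Flattening the Lower Half}
\label{sec:flatten}

\subsection{Spokes}
Let $ba$ be a lateral edge and $\f$ an angle in its interval.
The corresponding supporting plane of $\P$ meets the base plane in a supporting
line of $B$.
The vertex $a$ is at distance $\lambda$ from this line, and its projection lies
a signed distance $d$ behind it.
So swinging the plane outward about the line takes $a$ to
\begin{equation}\label{eq:tip}
u=a+\mu(\f)\,n(\f).
\end{equation}
The segment $bu$, followed by the ray $R$ from $u$ in direction $n(\f)$, is the
\emph{spoke} of $ba$ at $\f$.
The \emph{direction} of $bu$ is the angle $\e\in(\f-\pi/2,\f+\pi/2)$ for which
$u-b$ is a positive multiple of $n(\e)$.

\begin{lemma}\label{lem:roll}
On the interval of a lateral edge, $\e$ increases at the rate $1+c>0$.
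Let $u$ be the point at which the top edges of the forward wing of a face $\b$
begin, and let $b$ be the apex of the wing.
In the unfolding, the top edge with normal $\a_k$ in this wing ends at
\begin{equation}\label{eq:wing}
q_k=u+\sum_{\b<\a_i\le\a_k} l_i\,t(\psi_i),
\qquad\text{where}\quad \psi_i=\b-\int_\b^{\a_i}c\,d\f .
\end{equation}
Moreover
\begin{equation}\label{eq:psi}
2\b-\a_i<\psi_i<\a_i
\qquad\text{and}\qquad n(\psi_i)\cdot(q_i-b)=\lambda(\a_i)>0 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\ell=(a-b)\cdot t(\f)$, so that $u-b=\lambda n+\ell t$.
Since $d=(b-a)\cdot n(\f)$, differentiation in $\f$ gives $\dot d=-\ell$,
$\dot\ell=d$ and $\dot\lambda=-c\ell$.
Hence the derivative of $u-b$ is $(1+c)(\lambda t-\ell n)$, which is a clockwise
rotation at the rate $1+c$.

If the $A$-triangle with normal $\a_i$ is swung down about its own supporting
line, its top edge has direction $t(\a_i)$ and lies at distance $\lambda(\a_i)$
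beyond $b$.
To reach its place in the wing, it must be turned counterclockwise about $b$ by
the sum of the gaps before it, which is $\int_\b^{\a_i}(1+c)\,d\f$.
This gives~\eqref{eq:wing}, and~\eqref{eq:psi} follows from $|c|<1$.
\end{proof}

In passing across an $A$-triangle, $\e$ increases by the angle of that triangle
at $b$.
So $\e$ increases throughout the fan of $b$.

Now take two spokes at the same vertex $b$, in clockwise order, at angles
$\f<\f'<\f+\pi$.
Use primes for the data of the second.
Then $0<\e'-\e<2\pi$.
Define
\[
f(p)=t(\f)\cdot(p-a),\qquad f'(p)=t(\f')\cdot(p-a'),
\]
which vanish on the lines of $R$ and $R'$ respectively.

\begin{lemma}\label{lem:miss}
Let $X$ be a segment or triangle with a vertex at $b$, seen from $b$ in
directions that lie in $[\e,\e']$.
If each other vertex of $X$ is $u$ or has $f>0$, then $X$ misses
$R\setminus\{u\}$.
If each other vertex is $u'$ or has $f'<0$, then $X$ misses $R'\setminus\{u'\}$.
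\end{lemma}
\begin{proof}
If $f(b)\ge0$, then $X$ meets the line $f=0$ only within the segment $bu$, and
this segment meets $R$ only at $u$.
If $f(b)<0$, then $R\setminus\{u\}$ is seen from $b$ in directions in $(\f,\e)$.
These are not directions of $X$, because $\e'<\f+3\pi/2$.
The second claim is the mirror image of the first.
\end{proof}

\subsection{Filling the Slits}
Suppose now that $\f'-\f\le\pi/2$.
The edges of $A$ from $a$ to $a'$ have normals in $[\f,\f']$, so $f$ and $f'$ are
nondecreasing along them.
By~\eqref{eq:tip}, $f>0$ on $R'$ and $f'<0$ on $R$.
Lemma~\ref{lem:miss}, applied to $bu'$ and to $bu$, then shows that the two
spokes meet only at $b$.
So they bound a closed planar region with angle $\e'-\e$ at $b$, which we call a
\emph{sector}.

At each vertex $b$ draw the spokes along the sides of the two $B$-faces, at $\b$
and $\b'$, and the spoke of the cut edge at $\g$.
The last may coincide with one of the first two.
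For the exceptional wing add a spoke at $\pi/2$.
Consecutive spokes at $b$ then differ by at most $\pi/2$, and so bound sectors.
These sectors play the role of the curvature triangles of~\cite{IOV10}.

\begin{lemma}\label{lem:tile}
The following pieces tile the plane: $B$, the unfolded $B$-faces, the sectors,
and the half-strips erected outward on the top edges of the trapezoids.
\end{lemma}
\begin{proof}
Glue disjoint copies of the pieces along the edges of $B$, the spokes, and the
top edges of the trapezoids.
The result is a connected surface without boundary, with a natural map to the
plane.
Pieces glued along a segment or a ray lie locally on opposite sides of it.

At a vertex $b$ of $B$, the two $B$-faces and the sectors between them fill the
directions from $\b-\pi/2$ to $\b'+\pi/2$.
The angle of $B$ is $\pi-(\b'-\b)$, so the total angle is $2\pi$.
At a point $u$, the incident pieces fill the angles between the consecutive
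segments and rays that leave $u$, so the total is again $2\pi$.

Thus the map is a local isometry.
The surface is complete, being glued from finitely many closed polygonal regions.
So the map is a covering of the plane, and therefore a bijection.
\end{proof}

\begin{lemma}\label{lem:lower}
Every wing other than the exceptional one lies in the sector between its $B$-face
and the spoke at $\g$.
It meets the boundary of that sector only along the edge by which it is attached.
\end{lemma}
\begin{proof}
By symmetry consider a nonempty forward wing, and take $\f=\b$, $\f'=\g$.
By~\eqref{eq:psi}, $|\psi_i-\b|<\pi/2$, so $f(q_k)>0$ for every $k$ in the wing.
Also $0\le\g-\a_i<\g-\psi_i<\pi$, so $\cos(\g-\psi_i)\le\cos(\g-\a_i)$.
Let $a_k$ be the vertex of $A$ whose image is $q_k$.
Equations~\eqref{eq:tip} and~\eqref{eq:wing} give
\[
f'(q_k)\le f'(a_k)-\mu(\b)\sin(\g-\b)<0 .
\]
We already know that $f'(u)<0$.

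By Lemma~\ref{lem:roll}, the triangles of the wing occupy consecutive intervals
of directions at $b$, which start at $\e$ and stop short of $\e'$.
By Lemma~\ref{lem:miss}, they meet the two spokes only in the segment $bu$.
Near $b$ they lie in the sector, so they lie in it entirely.
\end{proof}

Different wings lie in different sectors.
So, apart from the exceptional wing, two faces of the lower half meet in the
plane only where they are attached in the cut surface.

\section{Joining the Halves}

\subsection{The Position of the Top}
Let $\Ah$ be the image of $A$ in the unfolding.
Let $t(\psi^*)$ be the direction of the image of $s$, so that
$\psi^*=-\int_0^{\a^*}c\,d\f$.
The next lemma is the reason that Step~1 may exchange $A$ and $B$.

\begin{lemma}\label{lem:tilt}
The angle $\k=\a^*+\psi^*$ satisfies $0\le\k\le\a^*$.
\end{lemma}
\begin{proof}
We may assume $\a^*>0$.
The lower bound follows from $|c|<1$.
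On $[0,\a^*]$ we have $d(\f)=(b-a)\cdot n(\f)$ for a single lateral edge $ba$.
So, with $m=\a^*/2<\pi/2$,
\[
d(m+x)+d(m-x)=2d(m)\cos x\qquad(0\le x\le m).
\]
At $x=m$ this is nonnegative by~\eqref{eq:max}, and therefore it is nonnegative
for all $x$.
As $c$ is an odd increasing function of $d$, we get $c(m+x)+c(m-x)\ge0$.
Hence $\psi^*\le0$.
\end{proof}

Let $a_0$ be the last top vertex of the face $0$ in clockwise order.
Its image is $z=a_0+\mu(0)n(0)$.
The polygon $\Ah$ is a reflected copy of $A$, in which the direction $t(\f)$
becomes $t(\k-\f)$.
Thus $n(\nu)\cdot p$ is minimized over $\Ah$ at the image of a vertex of $A$ that
is extreme in direction $n(\k-\nu)$.
The vertex $a_0$ is extreme for all angles in $[0,\a^*]$.
So by Lemma~\ref{lem:tilt}, $z$ is a lowest point of $\Ah$.

We will keep the other faces away from the slightly larger set
\[
\Omega=\Ah+[0,\infty)\,n(0).
\]
For $0\le\t<\pi/2$ define
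\[
g_\t(p)=n(-\t)\cdot p-\min_{p'\in\Ah}n(-\t)\cdot p' .
\]
Then $g_\t\ge0$ on $\Omega$, with equality only at points of $\Ah$.
A convex face therefore misses $\Omega$ if, for a single $\t$, we have $g_\t<0$
at all of its vertices.

The faces with normals in $(0,\pi)$ form the \emph{right side}.
The \emph{left side} is treated in the mirror image, in which $a_0$, $z$, $\a_i$,
$l_i$ and $g_\t$ are all redefined accordingly.
To handle both at once, put $\kb=\k$ on the right side and $\kb=0$ on the left.
No face has its normal in $(0,\a^*)$.
So on either side $\kb\le\a_i$ for all $i$, and $\kb\le\b$ for every $B$-face
$\b>0$.

The following comparison, in the spirit of Cauchy's arm lemma, says that a chain
that bends upward less than $\partial\Ah$ stays beneath it.

\begin{lemma}\label{lem:arm}
Let $0\le\t<\pi/2$ with $2\t+\kb\le\pi$.
Let $j\ge0$ be such that $\a_i\le\t+\kb$ implies $i\le j$.
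Suppose that, for $1\le i\le j$,
\[
\kb-\a_i\le\psi_i\le\a_i\qquad\text{and}\qquad 0\le\psi_i+\t\le\pi .
\]
Then
\[
g_\t\Bigl(z+\sum_{i\le j}l_i\,t(\psi_i)\Bigr)\le0 .
\]
The inequality is strict if some $i$ has $\a_i\le\t+\kb$ and
$\kb-\a_i<\psi_i<\a_i$.
\end{lemma}
\begin{proof}
On the right side, the boundary of $\Ah$ leaves $z$ along the vectors
$l_i\,t(\k-\a_i)$.
So
\[
\min_{p\in\Ah}n(-\t)\cdot(p-z)=-\sum_{\a_i\le\t+\k}l_i\sin(\t+\k-\a_i).
\]
On the left side the same formula holds with $-\k$ in place of $\k$.
Since $\t<\pi/2$, replacing $-\k$ by $0$ can only decrease that expression.
So on either side the quantity to be bounded is at most
\[
\sum_{\a_i\le\t+\kb}l_i\sin(\t+\kb-\a_i)-\sum_{i\le j}l_i\sin(\psi_i+\t).
\]
Every term of the second sum is nonnegative.
For an index in the first sum, put $x=\t+\kb-\a_i\ge0$.
Then $x\le\psi_i+\t\le\a_i+\t\le\pi-x$, and so $\sin(\psi_i+\t)\ge\sin x$.
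This is strict when both bounds on $\psi_i$ are strict.
\end{proof}

\subsection{Faces Below the Top}
Many faces are separated from $\Omega$ by the horizontal line through $z$.

\begin{lemma}\label{lem:low}
We have $g_0<0$ on $B$, on every back wing, and on every $B$-face $\b\ne0$ for
which $\cos\b\le0$ or $d(\b)\le d(0)$.
The face $0$ meets $\Omega$ only in its top vertex or top edge.
\end{lemma}
\begin{proof}
The line $g_0=0$ is at level $\sigma_A(0)+\mu(0)$.
This exceeds both $\sigma_A(0)$ and $\sigma_B(0)$, so the line is strictly above
$B$ and above the projection of $A$.
The claims about $B$ and the face $0$ follow.

By~\eqref{eq:tip}, a top vertex of the $B$-face $\b$ has level at most
$\sigma_A(0)+\mu(\b)\cos\b$.
Under either hypothesis, $\mu(\b)\cos\b<\mu(0)$.

For a forward back wing on the face $\b$, inequality~\eqref{eq:psi} gives
$\pi-\a_i\le\psi_i\le\a_i$, where $\a_i\in[\pi/2,3\pi/2]$.
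Hence $\sin\psi_i\ge\sin\a_i$.
Also $\mu(\b)\cos\b\le0$.
By~\eqref{eq:tip} and~\eqref{eq:wing}, each top vertex of the wing is no higher
than the corresponding vertex of the projection of $A$.
Backward wings are the mirror image.
\end{proof}

There remain the front wings, and the $B$-faces within $\pi/2$ of $0$ that have
$d(\b)>d(0)$.
These may rise above $z$.

\subsection{Front Wings}

\begin{lemma}\label{lem:front}
A front wing on a face $\b\ne0$ misses $\Omega$.
A wing on the face $0$ that does not contain $T$ meets $\Omega$ only at the
vertex where its top edges begin.
The triangles that follow $T$ in its wing meet $\Ah$ only at the far end of $s$.
\end{lemma}
\begin{proof}
Consider a front wing that does not contain $T$.
By symmetry it is the forward wing of a face $\b$ with $\kb\le\b<\pi/2$.
That face is terminal, so $\mu(\b)\le\mu(0)$ by~\eqref{eq:max}.

Fix a triangle of the wing, with normal $\a_k$.
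Its vertices are $b$, $q_{k-1}$ and $q_k$, where $q_{k-1}$ means $u$ if the
triangle is the first one.
Let $\psi_m$ be the least of the angles $\psi_i$ of the wing with $i\le k$, and
put
\[
\t=\max(0,-\psi_m).
\]
If $\t>0$, then~\eqref{eq:psi} gives $\t+2\b<\a_m\le\b+\pi/2$.
So in every case $\t<\pi/2-\b$ and $\t+\kb<\a_m$.
It follows that $2\t+\kb\le\pi$.

Set $\psi_i=\a_i$ for those $i$ with $\a_i\le\b$.
For all $i\le k$ we then have $\kb-\a_i\le\psi_i\le\a_i$ and
$0\le\psi_i+\t<\pi$.
So Lemma~\ref{lem:arm} applies for every $j$ with $m-1\le j\le k$.
By~\eqref{eq:tip} and~\eqref{eq:wing},
\[
q_j=z+\sum_{i\le j}l_i\,t(\psi_i)+\mu(\b)n(\b)-\mu(0)n(0),
\]
and therefore
\begin{equation}\label{eq:front}
g_\t(q_j)\le\mu(\b)\cos(\b+\t)-\mu(0)\cos\t\le0 .
\end{equation}
Also $g_\t(b)<0$.
For $\t=0$ this is Lemma~\ref{lem:low}, and for $\t>0$ we have
$g_\t(b)=g_\t(q_m)-\lambda(\a_m)$ by~\eqref{eq:psi}.
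If $\b>0$, the last inequality in~\eqref{eq:front} is strict, and the triangle
misses $\Omega$.

Now let $\b=0$, so that $\kb=0$.
If $\a_1\le\t$, then Lemma~\ref{lem:arm} is strict, and again the triangle misses
$\Omega$.
If $\a_1>\t$, the line $g_\t=0$ meets $\Omega$ only at $z$, or along the image of
$s$ in case $\t=0$ and that image is horizontal.
In the latter case $s$ extends from $z$ in direction $-t(0)$.
The triangle can meet the line only in its top edge.
The top edges of the wing start at $z$ and advance strictly in direction $t(0)$,
because $|\psi_i|<\pi/2$.
So the only contact is at $z$, with the first triangle.

Finally consider the triangles that follow $T$ in its wing.
Rotate the plane so that the image of $s$ is horizontal, and take its far end as
$z$.
Write $\tilde\a_i=\a_i-\a^*$ and $\tilde\psi_i=\psi_i-\psi^*$.
The boundary of $\Ah$ now leaves $z$ along the vectors $l_i\,t(-\tilde\a_i)$,
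$i\ge2$.
The top edges of the wing leave it along the vectors $l_i\,t(\tilde\psi_i)$, where
$|\tilde\psi_i|<\tilde\a_i\le\pi/2$.
The apex $b$ is strictly below the line of $s$.
These are the facts used above in the case $\b=\kb=0$, so the same argument
applies.
\end{proof}

\subsection{Tall $B$-Triangles}
Step~1 compares only terminal $B$-faces, so another $B$-face may have
$d(\b)>d(0)$.
We show that in this case $A$ has a corner sharp enough to leave room for it.

\begin{lemma}\label{lem:tall}
A $B$-face $\b$ with $0<\b<\pi/2$ and $d(\b)>d(0)$ misses $\Omega$, and the same
holds in the mirror image.
\end{lemma}
\begin{proof}
Write $D=d(0)$.
By~\eqref{eq:max} the face is not terminal, so it is a triangle; let $a$ be its
apex.
Let $\b_1<\b<\b_2$ be the nearest terminal $B$-faces on its two sides.
All faces strictly between these are $B$-triangles.
Hence $a$ is extreme in $A$ for all angles in $[\b_1,\b_2]$, and
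$\b_2-\b_1<\pi$.
Also $\b_1\ge\kb$, since the face $0$ is terminal, and since on the right side
$T$, if it exists, lies between $0$ and $\b$.
Put
\[
w=\frac{\b_2-\b_1}{2},\qquad x=\b-\b_1,\qquad
r=\frac{\cos(x-w)}{\cos w}>1 .
\]

Let $b$ be either base vertex of the triangle.
Then
\begin{equation}\label{eq:base}
n(\b)\cdot(b-a)=d(\b)>D,\qquad
n(\b_i)\cdot(b-a)\le d(\b_i)\le D\quad(i=1,2).
\end{equation}
The vector $n(\b)$ is a positive combination of $n(\b_1)$ and $n(\b_2)$ whose
coefficients sum to $r$.
So $D<d(\b)\le rD$.
This forces $D>0$, and then the definition of $\mu$ gives $\mu(\b)\le r\mu(0)$.

Choose
\[
\t=\min\Bigl(w,\ \frac{\pi-\kb}{2}\Bigr)<\frac\pi2 .
\]
Then $2\t+\kb\le\pi$ and $\t+\kb<\b_2$.
No $\a_i$ lies in $(\b_1,\b_2)$.
So Lemma~\ref{lem:arm} applies to the edges of $A$ from $a_0$ to $a$, with
$\psi_i=\a_i$, and gives $g_\t(a+\mu(0)n(0))\le0$.
It now suffices to show that each vertex $p$ of the unfolded triangle satisfies
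\begin{equation}\label{eq:goal}
n(-\t)\cdot(p-a)<\mu(0)\cos\t .
\end{equation}

For the tip, the left side of~\eqref{eq:goal} is $\mu(\b)\cos(\b+\t)$, and
$\b+\t<\pi$.
We may assume $\cos(\b+\t)>0$.
Since $\b>\kb$, this excludes $\t=(\pi-\kb)/2$, so $\t=w$.
Then
\[
\mu(\b)\cos(\b+w)\le\mu(0)\,\frac{\cos(x-w)\cos(x+w)}{\cos w}
=\mu(0)\,\frac{\cos^2w-\sin^2x}{\cos w}<\mu(0)\cos w .
\]

For a base vertex $b$, write
\[
n(-\t)=\frac{\sin(\b+\t)\,n(\b_1)-\sin(\b_1+\t)\,n(\b)}{\sin x},
\]
in which all three sines are positive.
By~\eqref{eq:base},
\[
n(-\t)\cdot(b-a)\le D\,\frac{\sin(\b+\t)-\sin(\b_1+\t)}{\sin x}
=D\,\frac{\cos(\b_1+x/2+\t)}{\cos(x/2)}\le D\cos\t .
\]
As $D<\mu(0)$, this proves~\eqref{eq:goal}.
\end{proof}

\subsection{The Exceptional Wing}
\label{sec:exceptional}
It remains to place $T$ when $\a^*>\pi/2$.
This is the reason we used $\Omega$ in place of $\Ah$.

\begin{lemma}\label{lem:exc}
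If $\a^*>\pi/2$, then $T$ meets the other faces of the lower half only where it
is attached to them.
\end{lemma}
\begin{proof}
The vertices of $T$ are $b$, $z$ and $q=z+l_1t(\psi^*)$, where
$-\pi<\psi^*\le0$.
Let $S$ be the union of the two sectors between the spokes at $\f=0$ and
$\f'=\a^*$.
No other wing lies in these sectors.
In the notation of Lemma~\ref{lem:miss},
\[
f'(z)=-l_1-\mu(0)\sin\a^*<0,\qquad f'(q)\le f'(z)+l_1<0 .
\]
The directions of $T$ from $b$ lie in $[\e,\e')$.
So $T$ meets the second spoke only at $b$.

If $\psi^*>-\pi/2$, then $f(q)>0$.
By Lemma~\ref{lem:miss}, $T$ lies in $S$ and meets its boundary only along $bz$.

Suppose $\psi^*\le-\pi/2$.
Then $n(\psi^*)$ points to the left and not upward.
The vector $z-b$ has positive components along both $n(\psi^*)$ and $n(0)$, so
$f(b)>0$.
The part of $T$ where $f>0$ is connected and misses $R$.
So it lies in $S$, and meets the boundary only along $bz$.
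The part where $f\le0$ lies on or vertically above the segment $zq$, which is an
edge of $\Ah$.
So it lies in $\Omega$.
By Lemmas~\ref{lem:low}--\ref{lem:tall}, the other faces of the lower half meet
$\Omega$ only at $z$, and only if they are attached there.
\end{proof}

\section{Conclusion}
Lemmas~\ref{lem:tile}, \ref{lem:lower} and~\ref{lem:exc} show that the lower half
unfolds injectively.
By Lemma~\ref{lem:kinds}, every face of that half other than $T$ is covered by
one of Lemmas~\ref{lem:low}, \ref{lem:front} and~\ref{lem:tall}, and so meets
$\Ah$ only where the two are attached.
The triangle $T$ and the polygon $\Ah$ are convex and lie on opposite sides of
$s$.
So the whole cut surface, a closed disk, maps injectively to the plane.
This proves our theorem.

\begin{theorem}\label{thm:main}
Every prismatoid has an edge unfolding to a simple planar polygon.
More precisely, choose the base, the lateral cuts and the segment $s$ as in
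Section~\ref{sec:algorithm}.
Then the resulting petal unfolding does not overlap or touch itself, for any
height $h>0$.
\end{theorem}

The algorithm uses only the edge normals and the function $d$, and these do not
depend on $h$.
So a single cut tree serves for all heights.
Merging the two cyclic lists of normals gives the lateral faces, the junctions
and the values of $d$.
The cut tree is therefore found in time linear in the number of vertices, on a
real RAM with square roots.

For a nested prismatoid $d$ is positive everywhere, so Step~1 keeps the larger
polygon as the base.
Thus the prismatoids unfolded in~\cite{Rad24} all have pure petal unfoldings
about that polygon.

\subsection{Future Work}
Theorem~\ref{thm:main} answers the petal question of~\cite{OR12} provided that we
may choose which of the two parallel faces is the base.
We do not know whether the base can be prescribed.
The freedom to choose it enters only through the second inequality
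of~\eqref{eq:max}, which is used in Lemma~\ref{lem:tilt}.

A natural next class is that of convex polyhedra whose vertices lie in three
parallel planes.
There the middle cross-section is a candidate for $Q$, but both halves contain
vertices, and neither unfolds to a convex polygon in general.

\end{document}
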